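\documentclass[11pt,a4paper]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\tphi}{\tilde{\phi}}
\newcommand{\floor}[1]{\left\lfloor #1\right\rfloor}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\diag}{diag}
\newtheorem*{theorem}{Theorem}
\newtheorem{proposition}{Proposition}

\begin{document}

\title{All faithfully compatible finite abelian symmetries\\ of N-Higgs-Doublet Models}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine, for every $N$, the finite abelian groups that can be the exact
rephasing symmetry of both the Higgs potential and the quark Yukawa
interactions of an N-Higgs-doublet model (NHDM). Earlier work bounded their
order by a quantity growing as $N^2/3$. We prove that a group occurs if and only
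if it has at most two cyclic factors and its order exceeds neither
$(N^2+N+1)/3$ nor $17$. Only 22 nontrivial groups ever occur, and the list stops
growing at seven doublets. Each group has a model with no massless physical
scalar and with enough freedom to fit the quark masses and mixing. We also
classify the groups of the Yukawa sector alone, and find the exact maximal order
when accidental symmetries are allowed and in the supersymmetric case.
\end{abstract}

\section{Introduction}
\label{sec:intro}

Discrete symmetries are a standard way to control the many couplings that
accompany new scalar fields. In N-Higgs-doublet models (NHDMs) they suppress
flavor changing neutral currents~\cite{nfc}, shape the sources of CP
violation~\cite{weinberg} and produce zeros in the quark mass matrices. The
group cannot be chosen freely, however. If it forbids too many terms, a sector
of the theory acquires an accidental continuous symmetry, which in the potential
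may lead to unwanted light scalars.

For abelian groups, the Smith Normal Form (SNF)~\cite{schieren,ikv,in} reduces
this issue to the study of integer matrices. Ivanov, Keus and Vdovin~\cite{ikv}
showed that the largest finite rephasing symmetry of the NHDM potential has order
$2^{N-1}$. The Yukawa sector was classified for two doublets by Ferreira and
Silva~\cite{fs}, and its textures for more doublets were studied by
Ser\^odio~\cite{serodio}. Ivanov and Nishi~\cite{in} proved that a finite
rephasing symmetry of this sector has order at most $\floor{(N+1)^2/3}$, and
reached this value for $N\le5$.

Nishi~\cite{nishi} then asked when one group is the exact symmetry of both
sectors of the same model, a property he called \textit{faithful compatibility}.
He found that the maximal orders are 2 and 4 for $N=2$ and $N=3$, and that the
order is strictly smaller than $\floor{(N+1)^2/3}$ for $N\ge4$. To our knowledge,
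this is the best bound available. It gives neither the maximal order for any
$N\ge4$ nor the groups that occur. Here we settle both questions.

\begin{theorem}
In the renormalizable NHDM with three quark families, a finite abelian group $G$
occurs as a faithfully compatible rephasing symmetry if and only if it is a
product of at most two cyclic groups and
\begin{equation}
\label{main}
|G|\le\min\left\{\floor{\frac{N^2+N+1}{3}},\ 17\right\}.
\end{equation}
\end{theorem}

The two entries in \eqref{main} have different origins. The first comes from
compatibility with the potential. The second comes from having only six
right-handed quarks. It was noticed in Refs.~\cite{in,nishi} that the latter
restricts the integer matrices for $N\ge6$, but the bounds given there do not use
this restriction. We take it into account by working with a graph of the Yukawa
couplings. All proofs can be checked by hand.

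The paper is organized as follows. Section~\ref{sec:method} introduces the graph
and bounds the symmetry of the Yukawa sector. Section~\ref{sec:match} gives a
sufficient condition for faithful compatibility. We prove that the conditions of
the theorem are necessary in Sec.~\ref{sec:discard} and that they are sufficient
in Sec.~\ref{sec:build}. Section~\ref{sec:conclusion} compares our results with
earlier ones and states some extensions, which are proved in the appendices.

\section{Description of the method}
\label{sec:method}

\subsection{Notation}
\label{sec:notation}

The potential is a combination of terms $\phi_a^\dag\phi_b$ and
$(\phi_a^\dag\phi_c)(\phi_b^\dag\phi_d)$, with indices from 1 to $N$. The Yukawa
interactions are
\begin{equation}
-\mathcal{L}_Y=\Gamma^{(a)}_{ij}\bar Q_{iL}\phi_a d_{jR}
+\Delta^{(a)}_{ij}\bar Q_{iL}\tphi_a u_{jR}+h.c.,\qquad i=1,2,3.
\end{equation}
The word \textit{doublet} will always refer to a Higgs field, and
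\textit{singlet} to a right-handed quark. We keep the total number $r$ of
singlets free, with at least one of each type. The physical value is $r=6$.

We write the phases of a rephasing, divided by $2\pi$, as elements of $\RR/\ZZ$.
They are $h_a$ for $\phi_a$ and $q_i$ for $Q_{iL}$. Let $G_q$ and $G_F$ be the
groups of all rephasings that preserve $\mathcal{L}_Y$ and the whole Lagrangian,
respectively, modulo the automatic $U(1)_Y\times U(1)_B$. Let $G_\phi$ be the
group of all rephasings of the doublets that preserve the potential, modulo
$U(1)_Y$.

Following Ref.~\cite{nishi}, a finite group $G$ is \textit{faithfully compatible}
if there is a model with
\begin{equation}
\label{faithful}
G_q\simeq G_\phi\simeq G_F\simeq G .
\end{equation}
Equivalently, the SNFs of the two sectors and of the whole theory have the same
non-unit factors and signal no extra $U(1)$. Since $G_F\subseteq G_q$,
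Eq.~\eqref{faithful} implies that the potential is invariant under all of $G_q$.

\subsection{Yukawa graph}
\label{sec:graph}

The \textit{Yukawa graph} has one vertex for each doublet and each singlet. Every
nonzero $\Gamma^{(a)}_{ij}$ gives an edge $d_{jR}\to\phi_a$ with \textit{label}
$i$, and every nonzero $\Delta^{(a)}_{ij}$ gives an edge $\phi_a\to u_{jR}$ with
label $i$. Multiple edges are allowed. This is an instance of a voltage
graph~\cite{gt}.

Let $x$ denote the phase of a vertex, with the sign reversed for the $d_{jR}$.
Invariance of $\mathcal{L}_Y$ then reads
\begin{equation}
\label{edge}
x(\text{head})-x(\text{tail})=q_i\qquad\text{for every edge with label }i.
\end{equation}
The automatic symmetries shift all $h_a$ by one constant and all $q_i$ by
another, with the singlets following.

The \textit{weight} of a walk is the vector of $\ZZ^3$ obtained by adding $e_i$
for each edge of label $i$ crossed forwards and $-e_i$ for each one crossed
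backwards. Closed walks, and walks between doublets, have weights in
\begin{equation}
\Lambda=\{y\in\ZZ^3:\ y_1+y_2+y_3=0\}\simeq\ZZ^2 .
\end{equation}
Let $L\subseteq\Lambda$ be the lattice generated by the weights of closed walks.

\begin{proposition}
\label{p:graph}
$G_q$ is finite if and only if the graph is connected and $L$ has rank two. In
that case
\begin{equation}
G_q=\Hom(\Lambda/L,\RR/\ZZ)\simeq\Lambda/L ,
\end{equation}
so $G_q$ has at most two cyclic factors. The charge of $\phi_a^\dag\phi_b$ is the
class in $\Lambda/L$ of the weight of any walk from $\phi_a$ to $\phi_b$.
\end{proposition}

\begin{proof}
If the graph is disconnected, shifting $x$ on one component, with all $q_i=0$, is
an extra $U(1)$. Suppose it is connected. Along a walk of weight $w$,
Eq.~\eqref{edge} changes $x$ by $w\cdot q$. A solution therefore exists exactly
when $w\cdot q=0$ for all $w\in L$, and it is fixed by $q$ and $h_1$. The
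automatic symmetries remove $h_1$ and the common shift of the $q_i$. Finally, $q$
modulo a common shift is the same as a homomorphism $\Lambda\to\RR/\ZZ$.
\end{proof}

In particular, attaching a new doublet or singlet by a single edge does not
change $G_q$.

We call the six vectors $e_i-e_j$, $i\ne j$, \textit{roots}. A \textit{step} is a
walk doublet--singlet--doublet along two edges with different labels. Its weight
is a root, and every root can be obtained with a singlet of either type. On
$\Lambda$ we use the determinant
\begin{equation}
\omega(y,z)=y_1z_2-y_2z_1 ,
\end{equation}
which is invariant under cyclic permutations of the three coordinates. It equals
$0$ or $\pm1$ for any two roots. Two independent vectors $y,z$ generate a
sublattice of index $\delta=|\omega(y,z)|$, and the SNF gives
\begin{equation}
\label{snf}
\Lambda/\langle y,z\rangle\simeq\ZZ_g\times\ZZ_{\delta/g},\qquad
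g=\gcd(y_1,y_2,z_1,z_2).
\end{equation}

\subsection{Example}
\label{sec:example}

Take two doublets and the terms
\begin{equation}
\label{z3}
(\bar Q_{2L}\phi_1+\bar Q_{1L}\phi_2)d_{1R}
+(\bar Q_{3L}\phi_1+\bar Q_{2L}\phi_2)d_{2R}
+(\bar Q_{1L}\phi_1+\bar Q_{3L}\phi_2)d_{3R}
+\sum_j\bar Q_{jL}\tphi_1u_{jR},
\end{equation}
with coefficients omitted. Three steps lead from $\phi_1$ to $\phi_2$, with
weights $e_1-e_2$, $e_2-e_3$ and $e_3-e_1$. Their differences $(2,-1,-1)$ and
$(1,1,-2)$ generate $L$. Hence $G_q=\ZZ_3$, the largest group for two
doublets~\cite{fs,in}.

\subsection{Reduction to two cycles}
\label{sec:two}

If two doublets couple to the same quark bilinear, Eq.~\eqref{edge} gives them
the same phase. We may then merge the two vertices, and the repeated edges,
without changing $G_q$ or $L$. (This is the folding operation of
Ref.~\cite{stallings}.) Doing so as long as possible, we obtain the
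\textit{reduced graph}. The edges at each of its singlets have different labels,
so a singlet has at most three edges.

Suppose $G_q$ is finite, and choose a spanning tree of the reduced graph. Each
remaining edge closes one cycle with the tree, and the weights of these cycles
generate $L$. Choose two of these cycles with independent weights. They generate
a lattice $L'\subseteq L$, and $|G_q|$ divides its index $\delta$ in $\Lambda$.
Let the union of the two cycles contain $m\le N$ doublets and $\sigma\le r$
singlets.

Two paths in a tree meet in a path or not at all. Hence either the two cycles
share at most one vertex, or their union consists of two branch points joined by
three paths with disjoint interiors. We call the first shape $E$. We call the
second $\Theta_t$, where $t=0,1,2$ is the number of branch points that are
singlets.

\begin{proposition}
\label{p:two}
The four shapes obey
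\begin{equation}
\label{shapes}
\begin{array}{lll}
E:&\sigma\le m+1,&\delta\le\sigma^2/4,\\
\Theta_0:&\sigma=m+1,&\delta\le(m+1)^2/3,\\
\Theta_1:&\sigma=m,&\delta\le(m^2+m+1)/3,\\
\Theta_2:&\sigma=m-1\ge2,\quad&\delta\le m^2/3+1.
\end{array}
\end{equation}
\end{proposition}

\begin{proof}
In shape $E$ a shared vertex has four edges, so it is a doublet. Let the cycles
contain $k_1$ and $k_2$ singlets. Each cycle has as many doublets as singlets, so
$\sigma=k_1+k_2\le m+1$. The weights are sums of $k_1$ and $k_2$ roots, so
$\delta\le k_1k_2\le\sigma^2/4$.

In shape $\Theta_t$, let path $i$ have $k_i$ interior singlets, and put
$s=k_1+k_2+k_3$. Every edge touches exactly one singlet, so there are $2s+3t$
edges. The number of vertices is one less, and therefore
\begin{equation}
\label{count}
\sigma=s+t,\qquad m=s+2t-1 .
\end{equation}
Run the three paths from one branch point to the other. The weight of path $i$ is
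$w_i=b_i+\rho_i$, where $\rho_i$ is the sum of the roots of its $k_i$ steps, and
$b_i$ comes from its edges at singlet branch points. At such a point the three
edges have different labels and are crossed in the same sense. Thus $b_i-b_j$ is
a sum of $t$ roots for $i\ne j$.

The lattice $L'$ is generated by $w_1-w_3$ and $w_2-w_3$. With path indices taken
modulo 3,
\begin{equation}
\label{expand}
\omega(w_1-w_3,w_2-w_3)=\omega(b_1-b_3,b_2-b_3)
+\sum_i\omega(\rho_i,b_{i+1}-b_{i-1})+\sum_i\omega(\rho_i,\rho_{i+1}).
\end{equation}
Expanding every argument into roots gives
\begin{equation}
\label{theta}
\delta\le t^2+ts+k_1k_2+k_2k_3+k_3k_1\le t^2+ts+s^2/3 .
\end{equation}
Substituting $s=m+1-2t$ gives \eqref{shapes}.
\end{proof}

The count $k_1k_2+k_2k_3+k_3k_1$ is the counterpart of the one used in
Ref.~\cite{in}. The additional information in \eqref{shapes} is the number of
singlets that each shape needs. Every shape has $\delta\le(\sigma+1)^2/3+1$, so
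for any number of doublets a finite $G_q$ obeys
\begin{equation}
\label{cap}
|G_q|\le\floor{(r+1)^2/3}+1 .
\end{equation}
The right-hand side is 17 for $r=6$.

\section{Matching the two sectors}
\label{sec:match}

Reference~\cite{nishi} transfers a symmetry from the Yukawa sector to the
potential by eliminating the quark phases. The procedure can fail, because it may
produce a relation among six Higgs fields. The following condition guarantees
that quartic terms are enough.

\begin{proposition}
\label{p:match}
Suppose $G_q$ is finite and one singlet couples to all three $Q_{iL}$. Then a
$G_q$-invariant potential containing all the invariant quartic terms has
$G_\phi\simeq G_q=G_F$.
\end{proposition}

\begin{proof}
Take two edges at the same singlet, with labels $i,k$ and with $\phi_a,\phi_b$ at
their other ends. By \eqref{edge}, they assign the same phase to the singlet if
and only if
\begin{equation}
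\label{pair}
h_a-h_b=\pm(q_i-q_k),
\end{equation}
with the upper sign for a down singlet and the lower sign for an up singlet. Thus
phases $(h,q)$ extend to a symmetry of $\mathcal{L}_Y$ exactly when all equations
\eqref{pair} hold.

Let the special singlet couple to $Q_{iL}$ through $\phi_{c_i}$, and put
$\epsilon=+1$ or $-1$ according to whether it is of down or up type. Every element
of $G_q$ obeys $q_i-q_k=\epsilon(h_{c_i}-h_{c_k})$. It is therefore trivial if
all its $h_a$ are equal, so the restriction $G_q\to G_\phi$ is injective.

For each equation \eqref{pair}, every element of $G_q$ also obeys
\begin{equation}
\label{quartic}
h_a-h_b=\pm\epsilon\,(h_{c_i}-h_{c_k}).
\end{equation}
This is the invariance condition of a quartic term, so that term is in the
potential. Any symmetry $h$ of the potential then satisfies \eqref{quartic}.
Setting $q_i=\epsilon h_{c_i}$, we recover all equations \eqref{pair}. Hence the
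restriction is also surjective.
\end{proof}

\section{Discarding large symmetries}
\label{sec:discard}

Throughout this section $r$ is arbitrary, and $G_q$ is finite with
\begin{equation}
\label{large}
|G_q|>(N^2+N+1)/3 .
\end{equation}
We first show that the Yukawa sector has a rigid form, and then exhibit a
continuous symmetry of the potential.

\subsection{Form of the Yukawa sector}

We call a graph of shape $\Theta_0$ \textit{straight} if all $k_i$ steps of path
$i$ have the same root $\alpha_i$, and $\alpha_1+\alpha_2+\alpha_3=0$. Any two of
the $\alpha_i$ then form a basis of $\Lambda$. Note that $k_i\ge1$ in shape
$\Theta_0$.

\begin{proposition}
\label{p:rigid}
If \eqref{large} holds, all $N$ doublets lie on a straight $\Theta_0$ with
$k_1+k_2+k_3=N+1\le r$, and
\begin{equation}
\label{L}
L=\Big\{\sum_i\mu_ik_i\alpha_i:\ \mu_i\in\ZZ,\ \sum_i\mu_i=0\Big\}.
\end{equation}
\end{proposition}

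\begin{proof}
Choose two cycles as in Sec.~\ref{sec:two}, so that $\delta\ge|G_q|$. By
\eqref{shapes}, we have $\delta\le(N+1)^2/4$ for $E$, $\delta\le(N^2+N+1)/3$ for
$\Theta_1$, and $\delta\le N^2/3+1$ with $N\ge3$ for $\Theta_2$. For $\Theta_0$
with $m<N$ we have $\delta\le N^2/3$. Each of these contradicts \eqref{large}.

The shape is therefore $\Theta_0$ with $m=N$. In particular, no doublets were
merged. Moreover $\delta\le(N+1)^2/3<2|G_q|$, so $\delta=|G_q|$ and $L=L'$.

Number the paths so that \eqref{expand} is positive and, after a cyclic
permutation, $k_3$ is the smallest of the $k_i$. Then $\delta$ is the sum of the
$k_1k_2+k_2k_3+k_3k_1$ terms $\omega(y,z)$, where $y$ is the root of a step of
some path $i$ and $z$ is the root of a step of path $i+1$. Call a term
\textit{defective} if it is not $+1$. If at least $k_3$ terms were defective,
then with $p=k_1+k_2$ we would have
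\begin{equation}
\begin{aligned}
\delta&\le k_1k_2+k_3(p-1)\le\frac{p^2}{4}+(N+1-p)(p-1)\\
&=\frac{N^2+N+1}{3}-\frac34\Big(p-\frac{2N+4}{3}\Big)^2,
\end{aligned}
\end{equation}
which contradicts \eqref{large}.

So there are fewer than $k_3$ defective terms, and each involves at most one step
of any given path. Hence each path $i$ has a step, with root $\alpha_i$, that
enters no defective term. In particular $\omega(\alpha_i,\alpha_{i+1})=1$. It
follows that $\alpha_1+\alpha_2+\alpha_3$ has zero determinant with both
$\alpha_1$ and $\alpha_2$, and so vanishes.

The root $y$ of any step of path $i$ satisfies
$\omega(y,\alpha_{i+1})=\omega(\alpha_{i-1},y)=1$. These two independent linear
conditions are also satisfied by $\alpha_i$, so $y=\alpha_i$. Thus
$w_i=k_i\alpha_i$, which gives \eqref{L}.
\end{proof}

\subsection{Accidental symmetry of the potential}

On a straight $\Theta_0$, we say that the doublet reached after $j$ steps of path
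$i$ has \textit{position} $j$, with $0\le j\le k_i$. We give it the charge
\begin{equation}
\label{f}
f=j/k_i .
\end{equation}
The branch points receive $0$ and $1$ from all three paths. So $f$ is well
defined, and it generates a $U(1)$ different from hypercharge.

\begin{proposition}
\label{p:u1}
If \eqref{large} holds, every renormalizable $G_q$-invariant potential conserves
$f$.
\end{proposition}

\begin{proof}
It suffices to treat a term $(\phi_a^\dag\phi_c)(\phi_b^\dag\phi_d)$, since the
case $b=d$ covers the quadratic terms. Assign each of its four fields to one path
containing it. Let path $i$ receive $\pi_i$ fields without a dagger and $\nu_i$
fields with a dagger. Let $n_i$ be the sum of the positions of the former minus
the sum of the positions of the latter. Then
\begin{equation}
\label{box}
-\nu_ik_i\le n_i\le\pi_ik_i,\qquad\sum_i\pi_i=\sum_i\nu_i=2 .
\end{equation}
By Proposition~\ref{p:graph}, the term is $G_q$-invariant exactly when
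$\sum_in_i\alpha_i\in L$. The only relations among the $\alpha_i$ are multiples
of $\alpha_1+\alpha_2+\alpha_3=0$. By \eqref{L}, invariance therefore means
\begin{equation}
n_i=\mu_ik_i+\ell,\qquad\sum_i\mu_i=0,
\end{equation}
for some integers $\mu_i$ and $\ell$.

If $\ell>0$, Eq.~\eqref{box} gives $\mu_i\le\pi_i-1$, so $\sum_i\mu_i\le-1$. If
$\ell<0$, it gives $\mu_i\ge1-\nu_i$, so $\sum_i\mu_i\ge1$. Both are impossible.
Hence $\ell=0$, and the $f$-charge of the term is
$\sum_in_i/k_i=\sum_i\mu_i=0$.
\end{proof}

A faithfully compatible group thus cannot satisfy \eqref{large}. Together with
\eqref{cap}, this gives
\begin{equation}
\label{general}
|G|\le\min\left\{\floor{\frac{N^2+N+1}{3}},\ \floor{\frac{(r+1)^2}{3}}+1\right\}.
\end{equation}
With $r=6$ and Proposition~\ref{p:graph}, this proves that the conditions of the
theorem are necessary.

\section{Building the models}
\label{sec:build}

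We use graphs of shape $\Theta_1$ and $\Theta_2$. Path $i$ leaves $d_{1R}$ along
an edge of label $i$ and continues with $k_i$ steps, each through a new singlet.
For $t=1$ the three paths end at a common doublet. For $t=2$ each path $i$ has one
more edge, of label $i$, which enters $u_{1R}$. In both cases
\begin{equation}
\label{w}
w_i=te_i+\rho_i .
\end{equation}
The numbers of fields used are given by \eqref{count}. Each remaining doublet or
singlet is attached by a single edge, so $L$ is generated by $w_1-w_3$ and
$w_2-w_3$. Since $d_{1R}$ couples to all three $Q_{iL}$, Proposition~\ref{p:match}
shows that \textit{every finite group obtained in this way is faithfully
compatible}.

\subsection{Maximal order}

Give all the steps of path $i$ the root $e_i-e_{i+1}$, and choose the $k_i$ as
equal as possible. Every term in the expansion of \eqref{expand} into roots is
then $+1$, so
\begin{equation}
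|G|=t^2+ts+\floor{s^2/3}.
\end{equation}
For $N\le r$, the choice $t=1$, $s=N-1$ gives $\floor{(N^2+N+1)/3}$. For $N>r$,
the choice $t=2$, $s=r-2$ gives $\floor{(r+1)^2/3}+1$. The bound \eqref{general}
is therefore attained for all $N$ and $r$.

\subsection{All groups for three families}

The nontrivial abelian groups of order at most 17 with at most two cyclic factors
are $\ZZ_2,\dots,\ZZ_{17}$ and
\begin{equation}
\ZZ_2\times\ZZ_2,\quad\ZZ_2\times\ZZ_4,\quad\ZZ_3\times\ZZ_3,\quad
\ZZ_2\times\ZZ_6,\quad\ZZ_2\times\ZZ_8,\quad\ZZ_4\times\ZZ_4 .
\end{equation}
Table~\ref{tab:models} gives a model for each of them, with at most six singlets
and with the smallest $N$ allowed by \eqref{main}. Each row is verified using
\eqref{w} and \eqref{snf}. Larger $N$ is reached by attaching doublets. The
trivial group is realized by switching on all couplings. This completes the proof
of the theorem.

\begin{table}[htb]
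\centering
$\begin{array}{cc|c|ccc|cc}
N&t&G&\text{path 1}&\text{path 2}&\text{path 3}&w_1-w_3&w_2-w_3\\\hline
2&1&\ZZ_2&13&-&-&(2,0)&(0,1)\\\hline
3&1&\ZZ_3&12&21&-&(2,-1)&(-1,2)\\
&&\ZZ_4&12&23&-&(2,-1)&(0,2)\\
&&\ZZ_2\times\ZZ_2&13&23&-&(2,0)&(0,2)\\\hline
4&1&\ZZ_5&12,13&21&-&(3,-1)&(-1,2)\\
&&\ZZ_6&12&23,23&-&(2,-1)&(0,3)\\
&&\ZZ_7&12&23&31&(3,-1)&(1,2)\\\hline
5&1&\ZZ_8&12&23,23,23&-&(2,-1)&(0,4)\\
&&\ZZ_2\times\ZZ_4&13&23,23,23&-&(2,0)&(0,4)\\
&&\ZZ_9&12,13&23,23&-&(3,-1)&(0,3)\\
&&\ZZ_3\times\ZZ_3&13,13&23,23&-&(3,0)&(0,3)\\
&&\ZZ_{10}&12&23,23&31&(3,-1)&(1,3)\\\hline
6&1&\ZZ_{11}&12,13&21,23,23&-&(3,-1)&(-1,4)\\
&&\ZZ_{12}&12,13&23,23,23&-&(3,-1)&(0,4)\\
&&\ZZ_2\times\ZZ_6&12,32&23&31,31&(4,-2)&(2,2)\\
&&\ZZ_{13}&12&23,23,23&31&(3,-1)&(1,4)\\
&&\ZZ_{14}&12&23,23&31,31&(4,-1)&(2,3)\\\hline
7&2&\ZZ_{15}&12&23,23,23&-&(3,-1)&(0,5)\\
&&\ZZ_{16}&12,13&23,23&-&(4,-1)&(0,4)\\
&&\ZZ_2\times\ZZ_8&12,12&23,23&-&(4,-2)&(0,4)\\
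&&\ZZ_4\times\ZZ_4&13,13&23,23&-&(4,0)&(0,4)\\
&&\ZZ_{17}&12&23,23&31&(4,-1)&(1,4)
\end{array}$
\caption{\label{tab:models}All nontrivial faithfully compatible groups, listed at
the smallest $N$ for which they occur. An entry $ij$ is a step with root
$e_i-e_j$, and a dash is a path without steps. The last two columns show the
first two components of the generators of $L$.}
\end{table}

\subsection{$\ZZ_{17}$-7HDM}

We write out the last row of the table. In the ordering
$(\phi_a;Q_{iL};d_{jR};u_{jR})$, the charges modulo 17 are
\begin{equation}
(1,4,0,15,12,16,8;\ 1,4,0;\ 0,3,13;\ 16,12,0).
\end{equation}
They allow exactly the Yukawa couplings
\begin{equation}
\bar Q_{iL}d_{jR}\sim
\begin{pmatrix}\phi_1&\phi_4&0\\ \phi_2&\phi_1&\phi_7\\ \phi_3&0&\phi_2\end{pmatrix},
\qquad
\bar Q_{iL}u_{jR}\sim
\begin{pmatrix}\tphi_4&0&\tphi_6\\ \tphi_5&\tphi_7&0\\ \tphi_6&\tphi_5&\tphi_3\end{pmatrix}.
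\end{equation}
The invariant quartic terms include
\begin{equation}
\begin{gathered}
(\phi_3^\dag\phi_6)(\phi_3^\dag\phi_1),\quad
(\phi_6^\dag\phi_4)(\phi_3^\dag\phi_1),\quad
(\phi_1^\dag\phi_4)(\phi_1^\dag\phi_2),\\
(\phi_2^\dag\phi_7)(\phi_2^\dag\phi_3),\quad
(\phi_6^\dag\phi_5)(\phi_3^\dag\phi_2),\quad
(\phi_5^\dag\phi_7)(\phi_3^\dag\phi_2).
\end{gathered}
\end{equation}
With $h_3=0$, these terms impose in turn $h_6=-h_1$, $h_4=-2h_1$, $h_2=4h_1$,
$h_7=8h_1$, $h_5=-5h_1$ and $17h_1=0$. This confirms directly that
$G_\phi=\ZZ_{17}$.

\subsection{Groups of the Yukawa sector alone}
\label{sec:yukawa}

Let $r=6$. By Proposition~\ref{p:graph} and \eqref{cap}, a finite $G_q$ that is
not in the list of the theorem satisfies \eqref{large}. It then comes from a
straight $\Theta_0$ with $k_1+k_2+k_3=N+1\le6$. In the basis $\alpha_1,\alpha_2$,
the lattice \eqref{L} is generated by $(k_1+k_3,k_3)$ and $(k_3,k_2+k_3)$, so
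\begin{equation}
\delta=k_1k_2+k_2k_3+k_3k_1,\qquad g=\gcd(k_1,k_2,k_3).
\end{equation}
The possible triples are $(111)$, $(211)$, $(221)$, $(311)$, $(222)$, $(321)$ and
$(411)$. Each defines a model, and the orders are $3,5,8,7,12,11$ and $9$. The
triples $(311)$ and $(411)$ do not satisfy \eqref{large}. Hence \textit{the
finite groups $G_q$ for a given $N$ are those of the theorem, with exactly five
additions}:
\begin{equation}
\label{five}
\ZZ_3\ (N=2),\qquad\ZZ_5\ (N=3),\qquad\ZZ_8\ (N=4),\qquad
\ZZ_{11}\text{ and }\ZZ_2\times\ZZ_6\ (N=5).
\end{equation}
Apart from $\ZZ_{11}$, these are the maximal groups found in Ref.~\cite{in}.

\section{Discussion and Conclusion}
\label{sec:conclusion}

We have classified the finite faithfully compatible rephasing symmetries of the
NHDM with quarks for all $N$. Table~\ref{tab:compare} compares the exact maximal
orders with the earlier bounds.

\begin{table}[htb]
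\centering
$\begin{array}{l|ccccccc|c}
N&2&3&4&5&6&7&8&\text{large }N\\\hline
\text{bound on }|G_q|\text{ in Ref.~\cite{in}}&3&5&8&12&16&21&27&\sim N^2/3\\
\text{exact maximum of }|G_q|&3&5&8&12&14&17&17&17\\\hline
\text{bound on }|G|\text{ in Ref.~\cite{nishi}}&2&4&7&11&15&20&26&\sim N^2/3\\
\text{exact maximum of }|G|&2&4&7&10&14&17&17&17
\end{array}$
\caption{\label{tab:compare}Largest orders of a finite symmetry $G_q$ of the
Yukawa sector and of a faithfully compatible symmetry $G$.}
\end{table}

The earlier bounds treat the equations \eqref{pair} as freely specifiable, which
amounts to an unlimited supply of singlets. Our result is sharp in that setting
too. For $r\ge N$ the maximum is $\floor{(N^2+N+1)/3}$, which lies below the bound
of Ref.~\cite{nishi} by about $N/3$ for large $N$.

The following statements, all for three families, complement the theorem.
\begin{itemize}
\item The list does not shrink if we require a neutral global minimum, no
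massless physical scalar, and a fit of the quark masses and CKM matrix to any
prescribed accuracy (Appendix~\ref{ap:masses}).

\item Definition \eqref{faithful} refers to rephasings in a fixed basis. For
$|G|\ge3$ and $N\le18$, the models can be chosen so that neither sector has any
further unitary family symmetry, in any basis. For $N\ge19$ this is impossible,
because some combination of doublets always decouples from the quarks
(Appendix~\ref{ap:basis}).

\item If each sector may have accidental symmetries and only $G_F$ is required to
be finite, the exact maximum of $|G_F|$ is $3\cdot2^{N-2}$ for $N\ge2$
(Appendix~\ref{ap:accidental}).

\item For the supersymmetric model with $N$ pairs of doublets, Ref.~\cite{nishi}
states that the Yukawa sector can realize order $N^2$, and leaves open whether
this is maximal. The exact maximum is $\min(N,3)^2$. Order $N^2$ is thus maximal
for $N\le3$, and cannot be reached with three families for $N\ge4$
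(Appendix~\ref{ap:susy}).
\end{itemize}

As in Ref.~\cite{nishi}, we have considered only renormalizable couplings of
doublets and quarks. We have not treated leptons, generalized CP transformations,
or transformations that commute only up to hypercharge. Nor have we imposed limits
on flavor changing neutral currents, which will constrain the scalar masses of
these models. The graph method extends to leptons by adding three more labels, and
the exact maximal order in that case remains to be found.

\appendix

\section{Vacuum, quark masses and mixing}
\label{ap:masses}

For any model of Sec.~\ref{sec:build}, take
\begin{equation}
\label{V}
V=\sum_a\lambda_a(\phi_a^\dag\phi_a-v^2)^2
+\sum_{a<b}\big[(\phi_a^\dag\phi_a)(\phi_b^\dag\phi_b)-|\phi_a^\dag\phi_b|^2\big]
+\sum\big|\phi_a^\dag\phi_c-\phi_d^\dag\phi_b\big|^2 .
\end{equation}
The $\lambda_a$ are positive and distinct. The last sum runs over all $(a,b,c,d)$
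for which $(\phi_a^\dag\phi_c)(\phi_b^\dag\phi_d)$ is $G$-invariant. Every
phase sensitive invariant quartic appears with a negative coefficient, so
Proposition~\ref{p:match} applies.

Each summand is nonnegative and vanishes at $\phi_a=(0,v)^{\mathsf T}$, so this
point is a neutral global minimum. Write
$\phi_a=(\chi_a,(v+\eta_a)e^{i\xi_a})^{\mathsf T}$ and expand to second order.
The first two sums give $4v^2\lambda_a\eta_a^2$ and $v^2|\chi_a-\chi_b|^2$. The
third gives a nonnegative form whose terms at $\eta=0$ are
$v^4(\xi_c+\xi_d-\xi_a-\xi_b)^2$. A massless direction thus has $\eta=0$, all
$\chi_a$ equal and, because $G_\phi$ is finite, all $\xi_a$ equal. These are the
three modes absorbed by $W^\pm$ and $Z$.

We now choose the singlets for the steps in Table~\ref{tab:models}. Two steps go
through $d_{2R}$ and $d_{3R}$ (only $d_{2R}$ is used if $s=1$), and the others go
through up singlets. If $s=5$, we pick the three up steps so that their roots are
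not all parallel, which the table always permits.

Each up singlet used so far has at least two labels. If all three are used, they
carry all three labels between them. We can therefore select a different label at
each one. The unused up singlets are attached with the remaining labels. After
renumbering the $u_{jR}$, all diagonal entries of the mass matrix $M_u$ are free,
and we set $M_u=\diag(m_u,m_c,m_t)$.

In $M_d$, column 1 is free, column 2 has at most one prescribed zero, and column 3
has at most two. Such zeros can be produced by a weak basis change, as in
Ref.~\cite{wb}. Explicitly, let $M_0=V_{\rm CKM}\diag(m_d,m_s,m_b)$. Choose a unit
vector $z_3\in\CC^3$ such that $M_0z_3$ has the zeros of column 3. Then choose a
unit vector $z_2\perp z_3$ such that $M_0z_2$ has the zero of column 2. Each
choice imposes at most two linear conditions, so both are possible. Complete them
to a unitary matrix $U=(z_1,z_2,z_3)$. Then $M_d=M_0U$ has the required form and
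gives the desired masses and mixing.

This exact fit may set some couplings of the graph to zero. Giving them
arbitrarily small nonzero values ensures $G_q=G$. For nondegenerate masses, it
changes the observables by arbitrarily small amounts.

\section{Symmetries in other bases}
\label{ap:basis}

The \textit{coupling vector} of $\phi_a$ is
$(\Gamma^{(a)},\Delta^{(a)*})\in\CC^{18}$. For $N\ge19$ these vectors are linearly
dependent. Some combination of doublets is then absent from $\mathcal{L}_Y$, and
its rephasing is a symmetry of that sector.

Now let $|G|\ge3$ and $N\le18$. Start from the model in Table~\ref{tab:models},
with the singlets chosen as in Appendix~\ref{ap:masses}. Its three $Q_{iL}$ have
distinct charges. Indeed, in the cyclic cases the first generator of $L$ is
$(c,-1)$ with $1<c<|G|$, so the charges can be taken as $(1,c,0)$. In the other
cases $L\subseteq g\Lambda$ with $g>1$, so $L$ contains no root.

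Divide the 18 quark bilinears into classes, according to the charge a doublet
needs in order to couple to them. Each doublet of the starting model has a
bilinear of its own. We can therefore add doublets until there are $N$, with no
class receiving more doublets than it has bilinears. Couple each doublet to all
the bilinears of its class. The new terms are $G$-invariant and fix the phases of
the new doublets, so still $G_q=G$.

Within each class, take the coupling vectors nonzero and mutually orthogonal, but
otherwise generic. These choices form a connected real analytic manifold. Each
nondegeneracy condition below is the nonvanishing of an analytic function that is
not identically zero, so generically all of them hold. Consider any unitary family
symmetry of $\mathcal{L}_Y$.

\begin{enumerate}
\item It preserves the Gram matrix of the coupling vectors. This matrix is
diagonal with distinct entries, so the symmetry acts on the doublets by phases
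$h_a$.

\item It preserves $\sum_a\Gamma^{(a)}\Gamma^{(a)\dag}$, which is diagonal because
the $Q_{iL}$ have distinct charges. The entries are generically distinct, as is
seen by varying the three couplings of $d_{1R}$ in the starting model. So the
symmetry acts on the $Q_{iL}$ by phases $q_i$.

\item The entries $(\Gamma^{(a)}\Gamma^{(b)\dag})_{ik}$ and
$(\Delta^{(a)}\Delta^{(b)\dag})_{ik}$ are insensitive to rotations of the
singlets. Suppose a singlet is joined to $\phi_a$ and $\phi_b$ by edges with
labels $i\ne k$. These doublets lie in different classes, so their coupling
vectors vary independently and the corresponding entry is generically nonzero.
This enforces \eqref{pair} for $i\neq k$.

\item Every occupied class contains a bilinear whose singlet also has an edge with
another label. For an original class this holds because its doublets lie on the
$\Theta_t$. For a new class it holds because every singlet already had an edge. By
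the previous item, doublets in one class have equal phases, which is \eqref{pair}
for $i=k$.
\end{enumerate}

The symmetry thus agrees with a rephasing symmetry on all $\phi_a$ and $Q_{iL}$.
It agrees on the singlets too, since the mass matrices are generically invertible.

Finally, the quadratic part of \eqref{V} is diagonal and nondegenerate. Every
unitary family symmetry of that potential is therefore a rephasing, and belongs to
$G_\phi\simeq G$ up to hypercharge.

\section{Maximal order with accidental symmetries}
\label{ap:accidental}

Assume only that $G_F$ is finite, with $N\ge2$. Every singlet then has an edge, so
$G_F$ is defined by the equations \eqref{pair} and those from the potential. We
eliminate the $q_i$ as in Ref.~\cite{nishi}. For each pair of different labels
$\{i,k\}$ that occurs in \eqref{pair}, keep one equation and use it to remove
$q_i-q_k$ from the other equations with that pair.

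At least two pairs occur, since otherwise some $q_i$ is free. Two of the retained
equations fix the differences of the $q_i$ in terms of $h$. The third, if present,
becomes an equation for $h$ whose coefficient vector is a sum of three vectors
$e_a-e_b\in\ZZ^N$. In every other equation for $h$, the coefficient vector is a
sum of at most two such vectors.

Choose $N-1$ independent equations for $h$, and delete one column to remove
hypercharge. Then $|G_F|$ divides the resulting determinant. By multilinearity,
this is a sum of at most $3\cdot2^{N-2}$ minors of matrices with rows $e_a-e_b$.
Every minor of such a matrix is $0$ or $\pm1$ (see the lemma in Sec.~3.4 of
Ref.~\cite{in}). Hence $|G_F|\le3\cdot2^{N-2}$.

To attain the bound, take the Yukawa terms \eqref{z3}. Add $N-2$ doublets that do
not couple to quarks, and let $(\phi_1^\dag\phi_a)^2$, $a\ge3$, and their
conjugates be the only phase sensitive terms of the potential. Then
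$G_F=\ZZ_3\times(\ZZ_2)^{N-2}$.

\section{Supersymmetric case}
\label{ap:susy}

We regard the $H_d$ fields and the conjugates of the $H_u$ fields as doublets. The
graph then splits into a down part and an up part, each with $N$ doublets and
three singlets. Shifting $x$ on one part is the automatic Peccei--Quinn symmetry,
which we also divide out, as in Ref.~\cite{nishi}. By the proof of
Proposition~\ref{p:graph}, a finite $G_q$ requires both parts to be connected. In
that case $G_q\simeq\Lambda/L$, with $L$ generated by the cycles of both parts.

Reduce the graph, choose a spanning tree in each part, and pick two of the
resulting cycles with independent weights. Put $k=\min(N,3)$. A cycle contains
equal numbers of doublets and singlets and lies in one part, so its weight is a
sum of at most $k$ roots. Hence $|G_q|\le k^2$.

For equality, take a cycle of $k$ steps with root $e_1-e_3$ in the down part, and
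a cycle of $k$ steps with root $e_2-e_3$ in the up part. Attach the remaining
fields by single edges. This gives $G_q=\ZZ_k\times\ZZ_k$. No condition on quark
masses is imposed here; for $N=3$ this example has one massless quark of each
type.

\begin{thebibliography}{99}

\bibitem{nfc}
S.~L.~Glashow and S.~Weinberg, \textit{Natural conservation laws for neutral
currents}, Phys.\ Rev.\ D \textbf{15} (1977) 1958.

\bibitem{weinberg}
S.~Weinberg, \textit{Gauge theory of CP nonconservation}, Phys.\ Rev.\ Lett.\
\textbf{37} (1976) 657.

\bibitem{schieren}
B.~Petersen, M.~Ratz and R.~Schieren, \textit{Patterns of remnant discrete
symmetries}, JHEP \textbf{08} (2009) 111, arXiv:0907.4049.

\bibitem{ikv}
I.~P.~Ivanov, V.~Keus and E.~Vdovin, \textit{Abelian symmetries in
multi-Higgs-doublet models}, J.\ Phys.\ A \textbf{45} (2012) 215201,
arXiv:1112.1660.

\bibitem{in}
I.~P.~Ivanov and C.~C.~Nishi, \textit{Abelian symmetries of the N-Higgs-doublet
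model with Yukawa interactions}, JHEP \textbf{11} (2013) 069, arXiv:1309.3682.

\bibitem{fs}
P.~M.~Ferreira and J.~P.~Silva, \textit{Abelian symmetries in the
two-Higgs-doublet model with fermions}, Phys.\ Rev.\ D \textbf{83} (2011) 065026,
arXiv:1012.2874.

\bibitem{serodio}
H.~Ser\^odio, \textit{Yukawa sector of multi-Higgs-doublet models in the presence
of Abelian symmetries}, Phys.\ Rev.\ D \textbf{88} (2013) 056015, arXiv:1307.4773.

\bibitem{nishi}
C.~C.~Nishi, \textit{Compatible abelian symmetries in N-Higgs-Doublet Models},
JHEP \textbf{03} (2015) 034, arXiv:1411.4909.

\bibitem{gt}
J.~L.~Gross and T.~W.~Tucker, \textit{Topological Graph Theory}, Wiley, New York
(1987).

\bibitem{stallings}
J.~R.~Stallings, \textit{Topology of finite graphs}, Invent.\ Math.\ \textbf{71}
(1983) 551.

\bibitem{wb}
G.~C.~Branco, D.~Emmanuel-Costa and R.~Gonz\'alez Felipe, \textit{Texture zeros
and weak basis transformations}, Phys.\ Lett.\ B \textbf{477} (2000) 147.

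\end{thebibliography}

\end{document}
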